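\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathfrak{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Dim}{\noindent{\it Proof. }}
\newcommand{\cvd}{\hfill$\Box$\medskip}

\title{A Surgery Formula for the Quantum Hyperbolic Invariants\\ of Flat Borel Bundles}
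\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $L$ be a link in a closed oriented $3$-manifold $W$, let $\rho$ be a flat bundle on $W$ with structure group the Borel subgroup of $SL(2,\mc)$, and let $N\geq 3$ be odd. We evaluate the quantum hyperbolic invariant $K_N(W,L,\rho)$ of Kashaev, Baseilhac and Benedetti for every such triple. Up to its usual phase ambiguity and a normalization, the underlying state sum is the product of three factors: the Costantino--Geer--Patureau-Mirand invariant of $(W,L)$ and of the diagonal part of $\rho$, a Gauss sum, and an $N$th root of a classical linking invariant. The first two have no phase ambiguity once $L$ is framed. The formula determines the dependence on $\rho$. For the unknot in a rational homology sphere it shows that the state sum computes the $SO(3)$ Witten--Reshetikhin--Turaev invariant. Previously the invariant had been identified for $W=S^3$.
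\end{abstract}

\noindent\emph{Keywords: quantum dilogarithm, state sum invariants, open books, non-semisimple invariants.}

\section{Introduction}

Kashaev \cite{K1} built a state sum for a link $L$ in a closed oriented $3$-manifold $W$ out of the cyclic quantum dilogarithm. Baseilhac and Benedetti \cite[Theorems 1.1 and 4.2]{BB1} coupled it to a flat bundle $\rho$, with structure group the group $B$ of upper triangular matrices in $SL(2,\mc)$, and proved that its $N$th power $K_N(W,L,\rho)$ is an invariant. They later extended the construction to $PSL(2,\mc)$-characters \cite{BB3}. In its current form, the theory gives the state sum only up to sign and $N$th roots of unity.

Much less is known about what this state sum computes. For $W=S^3$ it is Kashaev's link invariant \cite{K2,BB4}, hence a value of the coloured Jones polynomial \cite{MM}. To our knowledge it has not been identified for general $W$. Its dependence on $\rho$ is stated as an open problem in \cite{BB2}. Relating invariants of this type to surgery invariants is among the questions raised in \cite{CGP}. We settle both points for all flat $B$-bundles on $W$.

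\medskip

\noindent{\bf Notations.} Throughout, $N=2p+1\geq3$, $q=e^{i\pi/N}$ and $\omega=q^2$. We write $A\doteq A'$ if $A=\pm\omega^kA'$ for some integer $k$. For linear maps this means that one such scalar relates all their entries.

The manifold $W$ is closed, connected and oriented, and $L$ is non-empty. We denote by $\Hh_N(W,L,\rho)$ the state sum, normalized so that $K_N=(N^{-2}\Hh_N)^N$ (see \S\ref{deco}). The upper left entry of the holonomy of $\rho$ is a character $t:H_1(W;\mz)\to\mc^*$.

Present $W$ by surgery on a framed link with $m$ components and linking matrix $\Lambda$. Let $b_+$, $b_-$ and $b_1=b_1(W)$ be the numbers of positive, negative and zero eigenvalues of $\Lambda$. Choose $\lambda\in\mc^m$ such that $e^{i\pi\lambda_i}$ is the value of $t$ on the $i$th meridian. Then $\Lambda\lambda\in2\mz^m$. Put $G_\pm=\sum_{j\in\mz/N}\omega^{\pm j^2}$ and
$$\Gg_N(W)=N^{-b_1/2}\,G_-^{-b_+}\,G_+^{-b_-}\sum_{j\in(\mz/N)^m}\omega^{-j\cdot\Lambda j}.$$
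This is the invariant of Murakami, Ohtsuki and Okada \cite{MOO}. Its modulus is $|H^1(W;\mz/N)|^{1/2}$.

Finally, $\NN_N(W,L,t)$ is the invariant of Costantino, Geer and Patureau-Mirand \cite{CGP} at $q$. Here $L$ is framed and coloured by the Kashaev module $\VV_0$, and $t$ is viewed as a class in $H^1(W;\mc/2\mz)$ (see \S\ref{CGPsec}).

\begin{teo}\label{main}
For every triple $(W,L,\rho)$ and every odd $N\geq3$,
$$\Hh_N(W,L,\rho)\doteq q^{-\lambda\cdot\Lambda\lambda/2}\;\mathbf H_N(W,L,t),\qquad\text{where}\quad \mathbf H_N(W,L,t)=N^{-3b_1/2}\,\Gg_N(W)\,\NN_N(W,L,t).$$
In particular $K_N(W,L,\rho)=\pm\, e^{-i\pi\lambda\cdot\Lambda\lambda/2}\,\big(N^{-2}\,\mathbf H_N(W,L,t)\big)^N$.
\end{teo}

\begin{remark}\label{conv}{\rm
(1) The number $\mathbf H_N$ is an invariant of framed links with no ambiguity. A unit change of framing multiplies it by $\omega^{\mp p^2}$. The number $\lambda\cdot\Lambda\lambda/4$ mod $1$ is, up to sign, the self-linking number of the Euler class of $\rho$. So the phase ambiguity is reduced to the choice of a framing and of an $N$th root of a classical invariant. If the Euler class vanishes, as in Kashaev's original setting, one can take $\Lambda\lambda=0$. Then $\mathbf H_N$ is itself a lift of $\Hh_N$.

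(2) Which tetrahedra carry a $6j$-symbol, and which its inverse, is a convention that varies in the literature (see \cite{BB4}). Changing it replaces $W$ by $-W$. We fix it in Lemma \ref{braid}.

(3) We treat bundles defined on the whole of $W$. We make no claim about the extension in \cite[\S5]{BB1} to bundles with holonomy around $L$, nor about the irreducible characters of \cite{BB3}.}
\end{remark}

\begin{cor}\label{rho}
Up to $\doteq$, the invariant $\Hh_N(W,L,\rho)$ depends on $\rho$ only through $t$, and is unchanged by $t\mapsto t^{-1}$. On each component of $\Hom(H_1(W;\mz),\mc^*)$ it is given by a Laurent polynomial.
\end{cor}

Let $\langle L\rangle_N$ be Kashaev's invariant of a link in $S^3$. Let $\tau_N(W)$ be the $SO(3)$ Witten--Reshetikhin--Turaev invariant at $\omega$, with $\tau_N(S^3)=1$. Let $|H_1(W)|$ be the order of $H_1(W;\mz)$, or $0$ if this group is infinite.

\begin{cor}\label{local}
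Suppose that $L$ lies in a ball. If $t^2\neq1$, then $\Hh_N(W,L,\rho)=0$. If $t^2=1$, then
$$\Hh_N(W,L,\rho)\doteq\langle L\rangle_N\;|H_1(W)|\;\tau_N(W)\;\Gg_N(W).$$
\end{cor}

Taking for $L$ the unknot, this computes all the closed manifold invariants $K_N(W,\rho)$ of \cite[\S6]{BB1}.

\medskip

Theorem \ref{main} belongs to a family of results which identify a state sum with the surgery invariant of a Drinfeld centre. The semisimple case is treated in \cite{TV,Ki}, Kuperberg's invariants in \cite{CC}, and the unimodular spherical case in \cite{BCG}. None of these covers the charged state sum, whose Hopf algebra is not unimodular and is coupled to a flat bundle. The shape of Corollary \ref{local} agrees with the formula of Chen and Kerler \cite[Theorem 1.7]{CK} for the double of the small Borel algebra, and with a conjecture of \cite{MST} on a related invariant. The phases of the pentagon identity itself were recently studied in \cite{MS}.

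Several ideas in the proof come from elsewhere. The description of charges by operators on multiplicity spaces is from \cite{GKT}. Twisted traces are from \cite{GKP}. Background charges for non-spherical string nets appear in \cite{Ru}; see also \cite{HSS}.

\medskip

In \S\ref{tri} we build a distinguished triangulation from a planar open book, and in \S\ref{deco} we decorate it. In \S\ref{trace} we rewrite the state sum as a trace on the string-net space of the page. In \S\ref{compute} we compute this trace and prove Theorem \ref{main}. The corollaries are proved in \S\ref{special}. The algebra is gathered in \S\ref{App}, which does not depend on the other sections and can be read first.

\section{Distinguished triangulations from open books}\label{tri}

Triangulations may be singular. A triangulation $T$ of $W$ is \emph{quasi-regular} if no edge is a loop. A pair $(T,H)$ is \emph{distinguished} for $(W,L)$ if $H$ is a union of edges which realizes $L$ and contains every vertex.

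The next fact comes from the theory of Artin presentations (compare \cite{Ca}).

\begin{prop}\label{book}
There is an open book of $W$ whose page $\Sigma$ is a disc with $m\geq2$ holes, such that $L$ consists of the outer binding component and some of the inner ones.
\end{prop}

\Dim By \cite[Theorem 3.5]{On}, $L$ lies on a page of a planar open book. Push its components to distinct pages, and fix a binding component $C$. For a component $L'$ of $L$, take an arc in its page which leaves $C$, runs once around $L'$, and returns next to its starting point. Stabilize along this arc. The page stays planar and gains one boundary component.

The core of the new handle is isotopic to the arc, relative to its ends, within a neighbourhood of the arc. So the new binding component is isotopic to $L'$ in the complement of the rest of $L$. Repeat this for all components of $L$, always using what remains of $C$. Then stabilize once more if needed, and declare a component of $L$ to be the outer one.\cvd

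We call a hole \emph{marked} if its binding component belongs to $L$, and \emph{blank} otherwise. The monodromy $\varphi$ is a framed pure braid on $m$ strands, and $W$ is obtained by surgery on its closure. The outer binding component is the braid axis, and the $i$th inner one is a meridian of the $i$th strand. From now on $\Lambda$ and $\lambda$ refer to this presentation.

\medskip

\noindent{\bf Fingers.} Draw $\Sigma$ as a rectangle with its holes in a horizontal row. Let $\ell_i$ be the vertical arc from a point $w_i$ of the $i$th hole to a point $o_i$ of the top side. Let $o_{m+1}$ be a further point of the top side, to the right of $o_m$. We call the $w_i$ and $o_i$ \emph{special} points.

Cutting along the $\ell_i$ gives a polygon. Reading its boundary from left to right, we meet for each $i$ the left side of $\ell_i$, the boundary of the hole, the right side of $\ell_i$, and the interval $o_io_{i+1}$.

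Suppose that the $i$th hole is blank. Let $e_i=w_iw_i'$ be a short initial interval of its boundary, and let $d_i=v_iv_i'$ be a short interval in the interior of $o_io_{i+1}$. Let $a_i$ be the chord of the polygon from $v_i$ to the copy of $w_i$ on the right side of $\ell_i$. Let $a_i'$ be the chord from $v_i'$ to $w_i'$. The arcs $a_i$, $d_i$, $a_i'$ and the complement of $e_i$ in the boundary of the hole bound a disc, the $i$th \emph{finger}. Distinct fingers are disjoint.

\begin{lem}\label{flips}
There are a finite set of vertices on $\partial\Sigma$, containing the special points, and triangulations $\tau_0,\dots,\tau_n$ of $\Sigma$ with these vertices and without loops, such that consecutive ones differ by a flip, $\varphi(\tau_n)=\tau_0$, and:

(i) all the $a_i,a_i',d_i,e_i$ are edges of $\tau_0$;

(ii) no edge of $\tau_0$ joins two special points;

(iii) every interior edge of $\tau_0$ is flipped at some time.
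\end{lem}

\Dim Call \emph{dissection} a finite family of proper arcs, disjoint even at their ends, which cuts $\Sigma$ into discs, none of them adjacent to itself. The triangulations containing a given dissection have no loops. They are related by flips, because they are triangulations of a union of polygons.

Take a dissection containing the $a_i$ and $a_i'$, with no other end at a special point. It is enough to join it to its image under $\varphi^{-1}$ by a chain of dissections in which consecutive ones are nested, and to make all the ends that occur into vertices.

Doubling the arcs of an ideal triangulation of the interior of $\Sigma$ gives a dissection. Any dissection is joined to one of these by adding and then deleting arcs. Ideal triangulations are connected by flips \cite{Ha}, and a flip amounts to deleting one pair of arcs and adding another. An isotopy which moves the ends of the arcs is realized by repeatedly replacing an arc by a nearby parallel one. This gives the chain. The intervals $d_i$ and $e_i$ can be taken so short that no end falls inside them, whence (i).

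After adding a few vertices, we can choose $\tau_0$ so that in each polygon every special point is cut off by a triangle whose other two vertices are not special. This gives (ii). For (iii), insert for each interior edge of $\tau_0$ a detour which removes it and then comes back.\cvd

Stack one tetrahedron for each flip, and glue $\tau_n$ to $\tau_0$ by $\varphi$. By (iii) we get a triangulation $T$ of $W$. It is quasi-regular, and the boundary edges of $\Sigma$ form the binding.

Let $H$ consist of the boundary edges other than the $d_i$ and $e_i$, together with the edges $a_i$ and $a_i'$ of $\tau_0$. It contains every vertex. It is obtained from $L$ by pushing each $d_i$ across its finger. So $(T,H)$ is distinguished for $(W,L)$.

\section{Decorations}\label{deco}

A decoration of a quasi-regular distinguished triangulation has three components.

The first is a total order on the vertices, which orients the edges.

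The second is a $B$-valued cocycle $z$ representing $\rho$, which is \emph{full}: the upper right entry $x(e)$ of $z(e)$ is never zero. One also chooses roots $y(e)$ with $y(e)^N=x(e)$.

The third is an \emph{integral charge} $c$. It assigns an integer to each edge of each tetrahedron. Opposite edges have the same charge, and the three charges at a vertex add up to $1$. The total charge $C(e)$ around an edge $e$ is $0$ if $e\subset H$, and $2$ otherwise. There are also homological conditions, which we shall not use.

A state assigns an element of $\mz/N$ to each face. It determines the weight $R^\Delta$ of each tetrahedron, given in (\ref{charged}). If $r_0$ is the number of vertices, the state sum of the decorated triangulation $\Tt$ is
$$\Hh_N(\Tt)=N^{2-r_0}\sum_{\rm states}\ \prod_\Delta R^\Delta\prod_{e\not\subset H}y(e)^{-2p}.$$
We use the invariance theorem in the following weak form, which allows a sign.

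\begin{teo}[\cite{BB1,BB2,BB3}]\label{inv}
Every quasi-regular distinguished triangulation of $(W,L)$ can be decorated. Up to $\doteq$, the number $\Hh_N(\Tt)$ depends only on $(W,L,\rho)$.
\end{teo}

\begin{lem}\label{diag}
Replacing $\rho$ by its diagonal part does not change $\Hh_N$, up to $\doteq$.
\end{lem}

\Dim Multiply all the entries $x(e)$ of $z$ by $\varepsilon$. For $\varepsilon\neq0$ the resulting cocycle $z^\varepsilon$ is conjugate to $z$, and $z^0$ is diagonal. Since there are no loops, some gauge transformation makes $z^0$ full. It also makes $z^\varepsilon$ full for small $\varepsilon$. Now $\Hh_N^{2N}$ is a continuous function of the full cocycle, so we can let $\varepsilon$ tend to $0$.\cvd

From now on $\rho$ is diagonal and $(T,H)$ is the triangulation of \S\ref{tri}.

\medskip

\noindent{\bf Cocycles.} The fundamental groupoid of $\Sigma$, based at the vertices, is freely generated by the arcs $\ell_i$ and all boundary edges but one. We take the omitted edge on the outer boundary, outside $o_1o_{m+1}$.

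Let $s$ be the $\mc^*$-valued cocycle equal to $q^{\lambda_i}$ on the first edge of the $i$th hole, and to $1$ on the other generators. Then $s^N$ is $\varphi$-invariant and represents $t$. The cocycle $s$ need not be invariant: $\varphi$ multiplies it by a cocycle of $N$th roots of unity, trivial on the boundary edges.

Given a complex function $u$ on the vertices, we get a cocycle representing $\rho$, with diagonal entries $s(e)^{\pm N}$ and
\begin{equation}\label{xu}
x(e)=s(e)^N\,u(v')-s(e)^{-N}u(v)\qquad\text{for $e$ from $v$ to $v'$}.
\end{equation}
It is full for generic $u$. We label each edge $e$ of each $\tau_k$ by the cyclic module $V_e=V(s(e),y(e))$ of \S\ref{borel}.

\medskip

\noindent{\bf Charges.} Let $c^0$ equal $1$ on the two diagonals of each flip, and $0$ on the other four edges. Its totals $C^0(e)$ are $0$ on the binding and $2$ elsewhere. So for any integral charge $c$ on $(T,H)$,
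\begin{equation}\label{defect}
C-C^0=2\ \text{ on the } d_i,\ e_i,\qquad C-C^0=-2\ \text{ on the } a_i,\ a_i',\qquad C=C^0\ \text{ elsewhere}.
\end{equation}

\section{The state sum as a trace}\label{trace}

\subsection{String nets}

Let $\Cc$ be the graded pivotal category of \S\ref{borel}. Consider a surface whose boundary edges are labelled by objects of $\Cc$. Its string-net space is spanned by the $\Cc$-coloured graphs with these boundary values, modulo the relations which hold in discs. The degrees of the strands crossing a path define a cocycle on the fundamental groupoid, and we always fix this cocycle.

We use the standard excision property \cite{Ki,MSWY}: cutting along an arc of degree $g$ expresses the space as a coend over $\Cc_g$. If $g$ is generic, this says that we may assume that the arc is crossed by a single strand, coloured by the simple object of $\Cc_g$.

The invertible object $J$ of \S\ref{borel} is central. Lines coloured by its powers are drawn above the other strands and slide freely over them. Such a line may end at an interior \emph{puncture}, under which the other strands can slide. It may also start at a \emph{source} $\nu^k:X\to X\otimes J^k$ on a strand. For an arc $a$ between vertices, $\nu_a^k$ denotes the source applied to the tensor product of all strands crossing $a$. This is well defined because $\nu$ is natural.

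The following moves only multiply a net by a scalar $\pm\omega^k$, independent of the other colours: changing a crossing of $J$-lines, adding a curl, reconnecting $J$-lines, and moving a source along its strand or to the other side of it. Hence:

\begin{quote}
(J) Up to $\doteq$, a system of $J$-lines is determined by its sources and by its underlying $\mz/N$-chain modulo boundaries.
\end{quote}

\subsection{Tetrahedra and flips}

Consider a connected graph on the sphere, coloured by cyclic modules, whose $J$-lines merge into one line $J^{2p}$ ending at a puncture. Cutting an edge coloured by $V$ gives a morphism $V\to V\otimes J^{2p}$. By Schur's lemma it is a multiple of $\nu^{2p}$, and we call this multiple the \emph{value} of the graph. By Lemma \ref{ambi}, two edges bordering a common region give the same value up to $\doteq$. So all edges do.

To an oriented triangle $f$ with cyclic labels $V,V',V''$ we attach the $N$-dimensional space
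$$\Sk(f)=\Hom(\one,V\otimes V'\otimes V''\otimes J^p).$$
The value of the theta graph pairs $\Sk(f)$ with $\Sk(-f)$. Number the vertices of $f$ in increasing order. Take the Clebsch--Gordan operators $K_\alpha$ and their duals $\bar K^\alpha$ from \S\ref{CG}, and insert $\nu^p$ on the edge $02$. This gives dual bases of the two spaces.

For a charged tetrahedron, let $\mathsf G(\Delta,c)$ be the graph dual to $\partial\Delta$. Its vertices carry vectors of the spaces $\Sk(f)$, and the edge dual to $e$ carries the source $\nu^{-pc(e)}$. In total it emits $J^{4p-2p}=J^{2p}$, so it has a value.

\begin{lem}\label{tet}
On basis vectors, the value of $\mathsf G(\Delta,c)$ is $\doteq R^\Delta\prod_{e\subset\Delta}y(e)^{-pc(e)}$.
\end{lem}

\Dim Cut the edge $03$. The basis vectors put $\nu^p$ on $02$ and on $13$. They put $\nu^{2p}$ on $03$, and this factor is removed in taking the value. What remains is the composition defining the $6j$-symbol, with $\nu^{-pc(e)}$ on each edge and a further $\nu^p$ on $02$ and $13$.

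On $V_e$ we have $\nu=y(e)\XX$, and $-p\equiv1/2$ mod $N$. The scalars give $(y_{02}y_{13})^p\prod y(e)^{-pc(e)}$. With $a,b$ as in (\ref{charged}), the remaining sources are $\XX^a$ on $01$ and $23$, $\XX^b$ on $12$ and $03$, and $\XX^{-a-b}$ on $02$ and $13$.

By (J) we may join these sources in pairs at the vertices of the graph. Join $12$ to $02$ and $03$ to $13$, with multiplicity $b$. By the first relation in (\ref{heis}), this gives the factor $\omega^{b(\gamma-\alpha)}$. Join $23$ to $02$ and $01$ to $13$, with multiplicity $a$. By the second relation, this shifts $\beta$ and $\gamma$ by $-a$ for $R$, and by $+a$ for $\bar R$. We obtain (\ref{charged}).\cvd

The product of the factors $y(e)^{-pc(e)}$ over all tetrahedra is $\prod_{e\not\subset H}y(e)^{-2p}$. So, up to $\doteq$, $N^{r_0-2}\Hh_N(\Tt)$ is the contraction of the values of the graphs $\mathsf G(\Delta,c)$.

Let $\tau$ be a triangulation of $\Sigma$ on which the cocycle is full. Glue its triangles, inserting $\nu^{-p}$ on each interior edge. By excision this is an isomorphism from $\bigotimes_f\Sk(f)$ onto the string-net space of $\Sigma$ with a puncture $J^p$ in each triangle and a puncture $J^{-p}$ on each interior edge.

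\begin{lem}\label{flip}
Under these isomorphisms, the tetrahedron of a flip, with the charge $c^0$, acts up to $\doteq$ by moving the punctures inside the quadrilateral of the flip.
\end{lem}

\Dim Merge the three punctures of the quadrilateral into one puncture $J^p$. The spaces of the quadrilateral and of its mirror image are paired by the value of a graph with two vertices.

The gluing map preserves the pairings. Indeed, glue $f_1$ to $f_2$ along $e$, and do the same for the mirror images. The two vertices dual to $\pm f_1$ form a bigon on a strand $V_e$. This bigon equals their pairing times $\nu^{2p}$. The source $\nu^{2p}$ cancels the two sources $\nu^{-p}$ on the copies of $e$, and the theta graph of $\pm f_2$ remains.

Now $\mathsf G(\Delta,c^0)$ has a source $\nu^{-p}$ on each diagonal and no other source. So its value is the pairing of the two glued lower faces with the two glued upper faces. Hence the flip is one gluing map followed by the inverse of the other.\cvd

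\subsection{The monodromy}

The punctures of $\tau$ are the zeros of a vector field on $\Sigma$ which points outwards along $\partial\Sigma$. It has a zero of index $1$ in each triangle and a zero of index $-1$ on each interior edge. A zero of index $k$ carries $J^{pk}$.

A generic homotopy between two such fields moves the zeros along a $1$-chain. Modulo boundaries, this chain does not depend on the homotopy. Indeed, a loop of fields is a section of $T\Sigma$ over $\Sigma\times S^1$, and its zero set is homologous to a union of circles $\{{\rm point}\}\times S^1$. By (J), the string-net spaces of all such fields are therefore canonically identified up to $\doteq$. By Lemma \ref{flip}, the flips realize this identification.

Fix a field $\xi_0$ which is constant outside thin collars of $\partial\Sigma$, with one zero of index $1$ in the outer collar and one of index $-1$ in the collar of each hole. Let $\Sk$ be its string-net space.

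Write $\varphi$ as a product of two kinds of diffeomorphisms. The first kind are braids which move the holes, with their collars, by translations. The second kind are twists, supported so close to a hole that $\xi_0$ is radial there. Both preserve $\xi_0$ up to a homotopy which does not move the zeros. So $\varphi$ acts on nets by transport, and we call this action $\varphi_*$.

The state sum glues $\tau_n$ to $\tau_0$ by matching basis vectors, although $\varphi$ changes $s$ by roots of unity. By Lemma \ref{changes}, matching the bases for the two cocycles amounts to adding a system of closed lines coloured by powers of the central object $O$. Call this operation $\mathsf B$. Up to $\doteq$, the flips followed by the gluing give the operator
$$\Phi=\mathsf B\,\varphi_*:\Sk\to\Sk .$$

\subsection{The charges}

For a blank hole, let $\Psi_i$ be the following operator on $\Sk$. It has sources $\nu^{2p}$ on $a_i$ and $a_i'$, and sources $\nu^{-2p}$ on $d_i$ and $e_i$. They are joined by four lines $J^p$, each running close to a vertex: from $a_i$ to $d_i$ at $v_i$, from $a_i'$ to $d_i$ at $v_i'$, from $a_i$ to $e_i$ at $w_i$, and from $a_i'$ to $e_i$ at $w_i'$. For a marked hole put $\Psi_i=1$.

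\begin{prop}\label{tr}
For every $u$ such that the cocycle is full on $\tau_0$,
$$\Hh_N(W,L,\rho)\doteq N^{2-r_0}\Tr_{\Sk}(\Phi\,\Psi_1\cdots\Psi_m).$$
\end{prop}

\Dim Assume first that the cocycle is full on $T$. With $c^0$ in place of $c$, the contraction of the values is $\Tr\Phi$. Passing from $c^0$ to $c$ inserts the sources $\nu^{-p(c-c^0)}$.

Write $\nu=y\XX$ again. The scalars contribute $\prod_ey(e)^{-p(C-C^0)(e)}$. The exponents of $\XX$ are residues mod $N$, so we can give half of each to each end of its edge. At a vertex of $\Delta$ the three halves add up to zero. They can thus be joined by $J$-lines in the region of $\mathsf G(\Delta,c^0)$ containing that vertex.

In this way the insertions are described by $\mz/N$-valued $1$-chains in the links of the vertices of $T$. An edge of a link is a corner of a face $f$. It acts on $\Sk(f)$ by a $J$-line joining the two strands at that corner. Up to $\doteq$, these operators commute and pass from one side of the theta pairing to the other. The boundary of a triangle of a link multiplies the value of the corresponding tetrahedron by a phase.

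The links are spheres, so only the boundaries of these chains matter. By (\ref{defect}) we may replace them by chains lying in $\tau_0$, at the corners of the fingers. Together with the scalars, these give $\Psi_1\cdots\Psi_m$.

Finally, $\Phi$ and the $\Psi_i$ are defined as soon as the cocycle is full on $\tau_0$. Up to phases and local choices of roots, their matrices depend continuously on $u$. To see this, note that they are computed from fixed diagrams, by decomposing the module which crosses each edge $e$ of $\tau_0$ into copies of $V_e$. So the $2N$th power of the identity extends by continuity.\cvd

\section{Proof of the surgery formula}\label{compute}

\subsection{Coordinates}

From now on $u$ vanishes at the special points and is otherwise generic. By Lemma \ref{flips}(ii), Proposition \ref{tr} applies.

Let $P_i$ be the tensor product of the labels of the $i$th hole, and $Q_i$ that of the labels of $o_io_{i+1}$. Let $Q_0$ be the product of the remaining outer labels. Then $P_i$ has the diagonal degree $(q^{\lambda_i},0)$, while $Q_i$ (for $i\geq1$) and the arcs $\ell_i$ have degree $1$. Since $Q_0$ is projective, excision along the $\ell_i$ gives
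$$\Sk\cong\Hom(\one,Y\otimes Q_0),\qquad Y=J^p\otimes\bigotimes_{i=1}^m\big(J^{-p}\otimes M_i\otimes Q_i\big),\qquad M_i=\int^{X\in\Cc_1}X^*\otimes P_i\otimes X .$$
By Lemma \ref{induced}, $M_i$ is a module over the algebra $\Dd_{\lambda_i}$, and it has a half-braiding with all objects of diagonal degree.

For a net whose interior strands have diagonal degree, the isomorphism has a graphical description. Fill the $i$th hole with the inclusion $P_i\to M_i$. Then draw a line $M_i$ from the hole to the top, above the net, together with the line $J^{-p}$ from the adjacent puncture.

Both $\Phi$ and the $\Psi_i$ will be induced by endomorphisms of $Y$. Write $Q_0=Q_0'\otimes V$ with $V$ cyclic. Then $Y\otimes Q_0'$ is a sum of copies of $V^*$, so $\Tr_{\Sk}=N^{-2}\dim Q_0\cdot\Tr_Y$ on such endomorphisms. There are $r_0$ boundary labels, each of dimension $N$. Therefore
\begin{equation}\label{trY}
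\Hh_N(W,L,\rho)\doteq\frac{\Tr_Y(\Phi\,\Psi_1\cdots\Psi_m)}{\prod_{i=1}^m\dim P_i\,\dim Q_i}.
\end{equation}

Let $\Gamma^U\in\bigotimes_iU_{\lambda_i}$ be the universal invariant of the framed pure braid $\varphi$ (see \S\ref{CGPsec}). Recall from \S\ref{centre} that $\Dd_{\lambda_i}=U_{\lambda_i}\otimes\mc[\zeta]/(\zeta^N-1)$. We write the eigenvalues of $\zeta$ on $M_i$ as $\omega^{-j_i}$.

\begin{lem}\label{braid}
We have $\Phi\doteq\mathsf R^{-1}\,\Gamma\,\mathsf R$. Here $\mathsf R$ is the product of half-braidings which moves all the $J^{-p}\otimes M_i$ to the right of $Q_1,\dots,Q_m$. The element $\Gamma\in\bigotimes_i\Dd_{\lambda_i}$ is conjugate, by an operator which is diagonal in the weights, to
$$q^{-\lambda\cdot\Lambda\lambda/2}\ \Gamma^U\ \omega^{-(j-\mathbf p)\cdot\Lambda(j-\mathbf p)},\qquad\mathbf p=(p,\dots,p).$$
\end{lem}

\Dim Every vector is represented by a net with interior strands of degree $1$. Its image under $\Phi$ can be computed by the graphical rule.

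By (\ref{double}), the $O$-lines added by $\mathsf B$ can be lifted above the lines $M_i$ and $J^{-p}$. They can then be contracted in the plane, which gives only a phase.

When the holes move by translations, the vertical lines issuing from them cross in the pattern of the braid. The line from the lower hole passes above. These crossings can be pushed to the top of the picture, where they give the braiding of the objects $J^{-p}\otimes M_i$, conjugated by $\mathsf R$.

A twist about a hole makes the line $M_i$ turn once around the hole and pass over the strand $P_i$ entering it. This is the \emph{left} partial trace of $c_{M_i,M_i}$, or its inverse. The line $J^{-p}$ is not involved.

So $\Phi$ is the action of a framed pure braid. Depending on the convention in Remark \ref{conv}(2), this is the braid whose closure presents $W$, or its inverse. We choose the first alternative.

The object $M_i$ is a sum of objects $V[j_i]=V[0]\otimes J^{j_i}$. By (\ref{double}) the two factors braid trivially with each other, so we can treat them separately. By (\ref{twisted}), the factors $V[0]$ contribute $q^{-\lambda\cdot\Lambda\lambda/2}\,\Gamma^U$, conjugated by $q^{\sum_{i<k}\lambda_k\hh_i/2}$. The double braiding of $J^{j_i-p}$ and $J^{j_k-p}$ is $\omega^{-2(j_i-p)(j_k-p)}$. The left twist of $J^{j}$ is $\omega^{-j^2-j}=\omega^{p^2}\omega^{-(j-p)^2}$. This gives the last factor.\cvd

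\subsection{The fingers}

Consider a blank hole and drop the index $i$. Write $P=V_e\otimes P'$ and $Q=Q'\otimes V_d\otimes Q''$. The strands crossing $a$ are $X\otimes Q'$. Those crossing $a'$ are $P'\otimes X\otimes Q'\otimes V_d$. On all these modules the element $s$ acts as $1$.

The finger is a disc. By (J) we can therefore replace the four lines of $\Psi$ by three: a line $J^{2p}$ from $a'$ to $d$ at $v'$, a line $J^p$ from $a$ to $e$ across $P'$, and a line $J^p$ from $a$ to $e$ around $w$.

The third line crosses $\ell$, so it passes under the line $M$. It equals the same line passing over $M$, multiplied by the double braiding of $M$ with $J^p$. By (\ref{double}) this factor is $\zeta^{2p}=\zeta^{-1}$. The line passing over $M$ slides across the filled hole and merges with the second one.

A line $J^{2p}$ crossing strands from right to left acts on them by $Z^{-2p}=Z$. Let a subscript indicate the tensor factors on which an element of $\Aa$ acts. We obtain
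\begin{equation}\label{psi}
\Psi\doteq\zeta^{-1}\,\Psi''\,\Psi',\qquad \Psi'=D^{-2p}_{V_d}\,D^{2p}_{P'XQ'V_d},\qquad\Psi''=D^{-2p}_{V_e}\,Z_{P'XQ'}\,D^{2p}_{XQ'}.
\end{equation}

\subsection{Constant terms}

Expand (\ref{trY}) by means of Lemma \ref{braid}, formula (\ref{psi}) and the coproduct. An element of $\Dd_\lambda$ acts on $M=\Dd_\lambda\otimes_{\Aa}P$ by a matrix with entries in $\Aa$, and this matrix does not depend on $u$. So we get a linear combination, with coefficients independent of $u$, of products of traces over the individual boundary labels.

These traces have the form $\Tr(Z^bD^c)$ with $c\geq0$, except on the $V_{d_i}$ and $V_{e_i}$, where they have the form $\Tr(Z^bD^{c-2p})$. Each is a polynomial in the corresponding $x(e)$. By (\ref{xu}), the whole expression is a polynomial in $u$. Its $2N$th power is constant by (\ref{trY}), so it equals its constant term, which we denote by $\CT$. For a cyclic module, $b\in\mz/N$ and $c\geq0$,
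\begin{equation}\label{ct}
\CT\Tr(Z^bD^c)=N\delta_{b,0}\,\delta_{c,0},\qquad\CT\Tr(Z^bD^{c-2p})=N\delta_{b,0}\,\delta_{c,2p}.
\end{equation}
The next lemma uses the integral $\mu$ and the central element $\mathsf S$ of \S\ref{CGPsec}.

\begin{lem}\label{hole}
Let $g\in U_\lambda$ and $0\leq b,c,k<N$. Put $\epsilon=1$ for a marked hole and $\epsilon=0$ for a blank one. Then, with one phase for all $g,b,c,k$,
$$\CT\,\frac{\Tr_{M\otimes Q}\big((g\zeta^k\otimes Z^bD^c)\,\Psi\big)}{\dim P\,\dim Q}\doteq\delta_{b,0}\,\delta_{c,0}\;N^{-2}\,\mu(g\,\mathsf S^\epsilon)\sum_{j\in\mz/N}\omega^{-jk}.$$
\end{lem}

\Dim \emph{Marked holes.} Here $\Psi=1$. By (\ref{ct}), the trace over $Q$ gives $\delta_{b,0}\delta_{c,0}$. Also $\CT\Tr_P/\dim P$ is $N^{-2}$ times the trace of the regular representation of $\Aa_{(q^\lambda,0)}$. So $\CT\Tr_M/\dim P$ is $N^{-2}$ times the trace of the regular representation of $\Dd_\lambda$. Now apply Lemma \ref{mu}.

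\smallskip

\emph{Blank holes.} By (\ref{ct}), a term contributes only if it puts no factor $D$ on the labels of $P'$, $Q'$ and $Q''$, and exactly $2p$ factors $D$ on $V_d$. So $D^c$ must act entirely on $V_d$, and the trace over $Q''$ then forces $b=0$.

It follows that $\Psi'$ puts $2p-c$ factors $D$ on $V_d$ and the other $c$ on $X$. Next, $\Psi''$ puts $2p$ more on $X$. Since $D^N=0$ on $X$, we must have $c=0$.

The surviving term of $\Psi'$ is $Z^{2p}=Z^{-1}$ on $P'XQ'$, and it cancels the factor $Z$ in $\Psi''$. We are left with
$$\delta_{b,0}\,\delta_{c,0}\ \CT\Tr_M(g\,\zeta^{k-1}\psi)/\dim P,\qquad\psi=D^{-2p}_{V_e}D^{2p}_X .$$

Use the elements $e^{r,l}$ of Lemma \ref{induced}. The operator $D_X^{2p}$ sends a functional $f\in\Aa_1^*$ to $f(\,\cdot\,D^{2p})$. So it sends $e^{2p,l}$ to $\omega^{-l}e^{0,l}$, and it kills the other $e^{r,l}$. In $\Dd_\lambda$ we have $e^{0,l}=\pi_l$ and $e^{2p,l}=\theta_{2p}\,\pi_l\tilde K^{-1}F^{2p}$.

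Write $g\zeta^{k-1}\pi_l$ as a combination of the $e^{r,l'}$ with right coefficients in $\Aa_{(q^\lambda,0)}$. Let $h_l$ be the coefficient of $e^{2p,l}$. Then
$$\Tr_M(g\zeta^{k-1}\psi)=\sum_l\omega^{-l}\Tr_P(h_l\,D_{V_e}^{-2p}).$$
By (\ref{ct}), the constant term of $\Tr_P(h_lD_{V_e}^{-2p})/\dim P$ is the coefficient of $Z^0D^{2p}$ in $h_l$.

Take $g=\tilde K^aF^rE^{r'}$. The result is zero unless $r=r'=2p$. In that case write $\tilde K^{a+1}\zeta^{k-1}=Z'^{\,a'}Z^{b'}$, so that
$$a'+b'\equiv a+1,\qquad b'-a'\equiv k-1\pmod N.$$
Then $h_l=\theta_{2p}^{-1}\,\omega^{la'+b'}Z^{b'}D^{2p}$. We need $b'\equiv0$, and the sum over $l$ then forces $a'\equiv1$. These two conditions mean that $a\equiv k\equiv0$, and the value is $N/\theta_{2p}$.

Finally $\{2p\}!=(-1)^pN$, so $N/\theta_{2p}\doteq N^2\{1\}^{-4p}=N^{-1}\mu(F^{2p}E^{2p})$. This is the stated formula.\cvd

\noindent{\it Proof of Theorem \ref{main}.} Insert $\Phi\doteq\mathsf R^{-1}\Gamma\mathsf R$ in (\ref{trY}) and take constant terms. By (\ref{half}), the operators $\mathsf R^{\pm1}$ act on each $Q_l$ through monomials $Z^bD^c$ with $c\geq0$. By Lemma \ref{hole}, only their terms with $c=0$ contribute.

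These terms act on $Q_l$ by a power of $Z$, whose exponent is a linear function of the weights and of the $j_i$. So they commute with every monomial of $\Gamma$ which has weight zero in each tensor factor. All other monomials are killed by the functionals of Lemma \ref{hole}. Hence $\mathsf R$ can be dropped. The same argument disposes of the conjugation in Lemma \ref{braid}.

After shifting $j$ by $\mathbf p$, we obtain
$$\Hh_N(W,L,\rho)\doteq q^{-\lambda\cdot\Lambda\lambda/2}\;N^{-2m}\;\mu^{\otimes m}\Big(\Gamma^U\prod_{i\ \rm marked}\mathsf S_i\Big)\sum_{j\in(\mz/N)^m}\omega^{-j\cdot\Lambda j}.$$
By (\ref{CGPf}), the factor involving $\mu$ is $\doteq(NG_+)^{b_+}(NG_-)^{b_-}\,\NN_N(W,L,t)$. Since $G_+G_-=N$ and $m=b_++b_-+b_1$, the formula follows.

The number $q^{-\lambda\cdot\Lambda\lambda/2}$ is an $N$th root of an invariant of $(W,t)$, by Remark \ref{conv}(1). So the formula holds for every surgery presentation.\cvd

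\section{Specializations}\label{special}

\noindent{\it Proof of Corollary \ref{rho}.} The first assertion is Lemma \ref{diag}. The second follows from Theorem \ref{main} and the symmetry of $\NN_N$ noted in \S\ref{CGPsec}.

A component of $\Hom(H_1(W;\mz),\mc^*)$ is parametrized by $\lambda=\lambda^0+\beta$ with $\Lambda\beta=0$. The number $\lambda\cdot\Lambda\lambda$ does not depend on $\beta$. Neither does the factor $q^{\hh\cdot\Lambda\hh/2}$ of $\Gamma^U$, viewed as a function of $\hh-\lambda$. The rest of (\ref{CGPf}) is a Laurent polynomial in the $q^{\beta_i}$. Since the result depends only on $t$, it descends to a regular function on the component.\cvd

\noindent{\it Proof of Corollary \ref{local}.} If $t^2\neq1$, there is a surgery presentation of $W$ with all $\lambda_i\notin\mz$ \cite[Theorem 1.1]{CGP}. We can take it split from $L$. The link invariant underlying $\NN_N$ vanishes on split links, so $\NN_N(W,L,t)=0$.

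Suppose that $t^2=1$. Multiplying $z$ by a $\{\pm1\}$-valued cocycle multiplies $y_{01}y_{23}$, $y_{02}y_{13}$ and $y_{03}y_{12}$ by a common sign. So it changes the state sum at most by a sign, and we may assume $t=1$ and $\lambda=0$.

Cutting along $L$, we see that $\NN_N(W,L,1)\doteq\langle L\rangle_N\,\psi_N(W)$, where $\psi_N$ is the Hennings invariant of $U_0$. This algebra is the small quantum group at the root $-q$, which has odd order $N$. By the theorem of Chen, Kuppum and Srinivasan \cite[Theorem 1.1]{CKS}, $\psi_N(W)=|H_1(W)|\,\tau_N(W)$. Finally, either $b_1=0$ or both sides vanish.\cvd

In particular, let $L$ be the unknot in a rational homology sphere and let $\rho$ be trivial. Then
$$|\Hh_N(W,L,\rho)|^2=|H_1(W)|^2\;|H^1(W;\mz/N)|\;|\tau_N(W)|^2 .$$
So for these manifolds the $SO(3)$ Reshetikhin--Turaev invariant (up to $\doteq$) and the corresponding Turaev--Viro invariant can be recovered from the state sum. A recovery of this kind was anticipated in \cite[\S7]{BB1}.

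\section{Quantum data}\label{App}

\subsection{The Borel algebra}\label{borel}

Let $\Aa$ be the Hopf algebra generated by a central invertible group-like element $s$, a group-like element $Z$, and an element $D$, with
$$Z^N=1,\qquad ZD=\omega DZ,\qquad\Delta D=sZ\otimes D+D\otimes s^{-1}.$$
The generators of the Weyl algebra of \cite{BB1} are $s^2Z$ and $sD$. We take $\kappa=(sZ)^{2p}$ as pivot. Right partial traces use $\kappa$ and left ones use $\kappa^{-1}$.

A module has \emph{degree} $g=(s,x)$ if $s$ and $D^N$ act by the scalars $s$ and $x$. Degrees form an $N$-fold cover of $B$, the image of $g$ being the matrix with diagonal $(s^N,s^{-N})$ and upper right entry $x$. The finite dimensional modules of degree $g$ form a category $\Cc_g$. They are the modules over an algebra $\Aa_g$ of dimension $N^2$. Put $\Cc=\bigoplus_g\Cc_g$.

We call $g$ \emph{diagonal} if $x=0$ and \emph{generic} otherwise. In the generic case $\Aa_g$ is a matrix algebra. Its simple module is the \emph{cyclic} module $V(s,y)$, where $y^N=x$. It has a basis $(\mathsf e_i)_{i\in\mz/N}$ with
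$$Z\mathsf e_i=\omega^i\mathsf e_i,\qquad D=y\XX,\qquad\XX\mathsf e_i=\mathsf e_{i+1}.$$

We need two one-dimensional modules. Both have $Z=\omega^{-1}$ and $D=0$. The module $J$ has $s=1$, and the module $O$ has $s=\omega$. They are central in $\Cc$: the half-braiding $c_{J,X}:J\otimes X\to X\otimes J$ is given by $Z$, and $c_{O,X}$ is given by $Z^{-1}$. The object $J$ has order $N$.

The action of $D$ is a natural morphism $\nu:X\to X\otimes J$, invertible in generic degrees. Moving $J$ to the left turns it into $Z^{-1}D$. The antipode sends $D$ to $-Z^{-1}D$, so the source on $X^*$ is the transpose of the source on $X$, up to $\doteq$.

\begin{lem}\label{ambi}
Let $V,V'$ be cyclic and let $f:V\otimes V'\to V\otimes V'\otimes J^{2p}$ be a morphism. Suppose that closing $V'$ on the right gives $c\,\nu_V^{2p}$, and that closing $V$ on the left gives $c'\nu_{V'}^{2p}$. Then $c=c'$.
\end{lem}

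\Dim Put $A_1=sZ\otimes D$ and $A_2=D\otimes s^{-1}$, so that $A_1A_2=\omega A_2A_1$. When $V'$ is closed, the line $J^{2p}$ crosses it and contributes $Z^{-2p}$. Taking the pivots into account, we find
$$Nc=\Tr(fA_2^{-2p}),\qquad Nc'=\Tr(fA_1^{-2p}).$$
Let $m_j=A_1^{-j}A_2^{j-2p}$. For $1\leq j\leq2p$,
$$[A_1+A_2,\,A_1^{-j}A_2^{j-N}]=(\omega^j-1)(\omega^{-j}m_{j-1}+m_j).$$
Since $f$ commutes with $A_1+A_2$, we get $\Tr(fm_j)=-\omega^{-j}\Tr(fm_{j-1})$. The product of the $2p$ factors $-\omega^{-j}$ is $1$. Hence $\Tr(fm_{2p})=\Tr(fm_0)$.\cvd

\subsection{Clebsch--Gordan operators and $6j$-symbols}\label{CG}

We recall the formulas of \cite[\S8]{BB1}. Exponents of $\omega$ in this subsection are taken mod $N$. For $\mathsf x^N+\mathsf y^N=\mathsf z^N$ put
$$\mathrm w(\mathsf x,\mathsf y,\mathsf z|n)=\prod_{j=1}^n\frac{\mathsf y}{\mathsf z-\mathsf x\omega^j},\qquad h(\mathsf x)=\mathsf x^{-p}\prod_{j=1}^{N-1}\Big(\frac{1-\mathsf x\omega^j}{1-\omega^j}\Big)^{j/N}.$$
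Let $y^N=s_1^Ny_2^N+y_1^N/s_2^N\neq0$. A basis of $\Hom\big(V(s_1s_2,y),V(s_1,y_1)\otimes V(s_2,y_2)\big)$ is given by
$$K_\alpha\mathsf e_k=h\Big(\frac y{s_1y_2}\Big)\sum_{i+j=k}\omega^{\alpha j+\alpha^2/2}\;\mathrm w\Big(s_1y_2,\frac{y_1}{s_2},y\,\Big|\,i-\alpha\Big)\,\mathsf e_i\otimes\mathsf e_j,\qquad\alpha\in\mz/N.$$
Let $\bar K^\alpha$ be the dual projections. Substitution in this formula gives
\begin{equation}\label{heis}
(1\otimes\XX)K_\alpha\XX^{-1}=\omega^{-\alpha}K_\alpha,\qquad(\XX\otimes Z\XX^{-1})K_\alpha=\omega^{-1/2}K_{\alpha+1}.
\end{equation}
Each left-hand side is $K_\alpha$ with a $J$-line joining two of its legs.

On a tetrahedron with vertices $0,1,2,3$, give the faces $012$, $023$, $013$, $123$ the indices $\alpha,\beta,\gamma,\delta$. The $6j$-symbols are the scalars
$$R^{\gamma\delta}_{\alpha\beta}=\bar K^\gamma(1\otimes\bar K^\delta)(K_\alpha\otimes1)K_\beta,\qquad\bar R^{\alpha\beta}_{\gamma\delta}=\bar K^\beta(\bar K^\alpha\otimes1)(1\otimes K_\delta)K_\gamma .$$
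By \cite[Proposition 8.3]{BB1}, $R^{\gamma\delta}_{\alpha\beta}$ vanishes unless $\gamma+\delta=\beta$, and then it equals
$$h\Big(\frac{y_{02}y_{13}}{y_{03}y_{12}}\Big)\,\omega^{\alpha\delta+\alpha^2/2}\;\mathrm w(y_{03}y_{12},\,y_{01}y_{23},\,y_{02}y_{13}\,|\,\gamma-\alpha).$$
In particular it does not involve $s$. Put $a=c(01)/2$ and $b=c(12)/2$ mod $N$. According to its orientation, the tetrahedron has the weight \cite[Proposition 8.5]{BB1}
\begin{equation}\label{charged}
R^\Delta=(y_{02}y_{13})^p\,\omega^{b(\gamma-\alpha)-ab/2}\,R^{\gamma-a,\,\delta}_{\alpha,\,\beta-a}\qquad\text{or}\qquad R^\Delta=(y_{02}y_{13})^p\,\omega^{b(\gamma-\alpha)+ab/2}\,\bar R^{\alpha,\,\beta+a}_{\gamma+a,\,\delta}.
\end{equation}

The map $\iota=Z\XX^{-1}$ is an isomorphism $V(s,y)\otimes O\to V(\omega s,y)$.

\begin{lem}\label{changes}
Multiply $s_1$ and $s_2$ by $\omega^{n_1}$ and $\omega^{n_2}$. Under $\iota$, and up to a phase independent of $\alpha$, the new operator $K_\alpha$ is the old one with lines $O^{n_1}$, $O^{n_2}$ and $O^{n_1+n_2}$ added along its three legs.
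\end{lem}

\Dim It is enough to treat the two generators. Let $f(i,j)$ be the coefficient of $\mathsf e_i\otimes\mathsf e_j$ in $K_\alpha$.

Replacing $s_2$ by $\omega s_2$ gives $\omega^{\alpha-i}f(i,j)$. This is the coefficient of $(1\otimes\iota)K_\alpha\iota^{-1}$.

For $s_1$, comparing $N$th powers shows that $h(\mathsf z/\omega\mathsf x)\doteq h(\mathsf z/\mathsf x)\,\mathsf y/(\mathsf z-\omega\mathsf x)$. So replacing $s_1$ by $\omega s_1$ gives $f(i+1,j)$, up to a phase. This is the coefficient of $(\iota\otimes Z)K_\alpha\iota^{-1}$, where $Z$ is the crossing of $O$ with the second leg.\cvd

\subsection{Central objects}\label{centre}

Put $\{\beta\}=q^\beta-q^{-\beta}$ and $\theta_r=\{1\}^{2r}q^{r(r-1)/2}/\{r\}!$. Let $U$ be generated by $E,F,K^{\pm1}$, with
$$KE=q^2EK,\qquad KF=q^{-2}FK,\qquad[E,F]=\frac{K-K^{-1}}{\{1\}},\qquad E^N=F^N=0,$$
$$\Delta E=K\otimes E+E\otimes1,\qquad\Delta F=F\otimes K^{-1}+1\otimes F.$$
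A weight module has a diagonalizable weight operator $\hh$ with $K=q^\hh$. These modules form a ribbon category, with pivot $K^{2p}$ and braiding
$$c^U={\rm flip}\circ q^{\hh\otimes\hh/2}\sum_{r<N}\theta_rF^r\otimes E^r .$$
The coproduct is opposite to that of \cite{CGP}. This has no effect on link invariants.

Let $V$ have weights in $\lambda+2\mz$, where now $\lambda\in\mc$, and put $n=(\hh-\lambda)/2$. For $j\in\mz/N$, let $V[j]$ be the $\Aa$-module $V$ with
$$s=q^\lambda,\qquad Z=\omega^{n-j},\qquad D=E.$$
Thus $V[j]=V[0]\otimes J^j$, and $\kappa$ acts on $V[0]$ as $K^{2p}$. For $X$ of diagonal degree and $v\in V$ a weight vector, put
\begin{equation}\label{half}
c_{V[j],X}(v\otimes x)=\sum_{r<N}\theta_r\,(s^2Z)^{n(v)-r}(sD)^rZ^jx\otimes F^rv .
\end{equation}
This is a half-braiding. It commutes with $D$ because
$$\theta_r[E,F^r]=\theta_{r-1}(F^{r-1}K-K^{-1}F^{r-1})$$
and $D^N=0$ on $X$. It is multiplicative in $X$ by the $q$-binomial formula, as for the usual $R$-matrix.

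If $V'$ has weights in $\lambda'+2\mz$, then (\ref{half}) gives
\begin{equation}\label{twisted}
c_{V[0],V'[0]}=q^{-\lambda\lambda'/2}\,(q^{-\lambda\hh/2}\otimes1)\,c^U_{V,V'}\,(q^{\lambda'\hh/2}\otimes1).
\end{equation}
So the left twist of $V[0]$ is $q^{-\lambda^2/2}$ times the ribbon twist of $V$. It also gives $c_{V[j],J}=\omega^{-n-j}$ and $c_{V[j],O}=\omega^{n-j}$. Therefore
\begin{equation}\label{double}
c_{J,V[j]}\,c_{V[j],J}=\omega^{-2j},\qquad c_{O,V[j]}\,c_{V[j],O}=1 .
\end{equation}

Put $U_\lambda=U/(K^N-e^{i\pi\lambda})$ and $\Dd_\lambda=U_\lambda\otimes\mc[\zeta]/(\zeta^N-1)$. This algebra acts on $V[j]$, with $\zeta=\omega^{-j}$. Let
$$\tilde K=q^{-\lambda}K,\qquad Z=\tilde K\zeta,\qquad Z'=\tilde K\zeta^{-1},\qquad D=E.$$
Then $Z$ and $D$ generate a copy of $\Aa_{(q^\lambda,0)}$ in $\Dd_\lambda$. Let $\pi_l$ be the idempotent on which $Z'=\omega^l$.

For $P\in\Cc_{(q^\lambda,0)}$ put $M=\Dd_\lambda\otimes_\Aa P$. Since $D$ is nilpotent on $P$, the module $P$ is a sum of Jordan chains of eigenvectors of $Z$. Grading these chains makes $M$ a direct sum of objects $V[j]$.

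The coend $\int^{X\in\Cc_1}X^*\otimes P\otimes X$ is $\Aa_1^*\otimes P$, the element $\xi\otimes v\otimes x$ corresponding to $\xi(\,\cdot\,x)\otimes v$. Let $(e^{r,l})$ be the basis of $\Aa_1^*$ dual to $(D^rZ^l)$.

\begin{lem}\label{induced}
The inclusion $P\to M$, followed by $c_{M,X}$ and the evaluation, induces an isomorphism from this coend onto $M$. It sends $e^{r,l}\otimes v$ to $\theta_r\,\pi_l\tilde K^rF^r\otimes v$.
\end{lem}

\Dim On $X\in\Cc_1$ we have $s=1$ and $Z^nD^rZ^j=\omega^{nr}D^rZ^{n+j}$. So the formula follows from (\ref{half}). Since $N$ is odd, $Z$ and $Z'$ generate the same algebra as $K$ and $\zeta$. By the Poincar\'e--Birkhoff--Witt theorem, the elements $\pi_l\tilde K^rF^r$ therefore form a basis of $\Dd_\lambda$ as a right $\Aa_{(q^\lambda,0)}$-module.\cvd

We use the same symbol $e^{r,l}$ for the element $\theta_r\pi_l\tilde K^rF^r$ of $\Dd_\lambda$.

\subsection{The surgery invariant}\label{CGPsec}

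Let $\VV_\beta$ be the $N$-dimensional module of highest weight $\beta+2p$. Its modified dimension is $\mathsf d(\beta)=N\{\beta\}/\{N\beta\}$, with $\mathsf d(0)=1$. A meridian coloured by $\VV_0$ acts as a central element $\mathsf S\in U$, whose value on $\VV_\beta$ is $N/\mathsf d(\beta)$. Define $\mu:U_\lambda\to\mc$ by
$$\mu(K^aF^rE^{r'})=N^3\{1\}^{-4p}\,\delta_{a,0}\,\delta_{r,2p}\,\delta_{r',2p}\qquad(0\leq a,r,r'<N).$$
This is the symmetrized integral. The next lemma is known (compare \cite{GHP}); we prove it to fix the normalization.

\begin{lem}\label{mu}
If $\lambda\notin\mz$, then $\mu=\sum_\beta\mathsf d(\beta)\Tr_{\VV_\beta}$, where $\beta$ runs over $\lambda+2\mz$ mod $2N$. For every $\lambda$, the trace of $g$ in the regular representation of $U_\lambda$ is $\mu(g\mathsf S)$.
\end{lem}

\Dim Both sides of the first identity vanish if $r\neq r'$. On $\VV_\beta$,
$$\{1\}^{2r}F^rE^r=(-1)^r\prod_{i=0}^{r-1}\big(q^\beta+q^{-\beta}+q^{2i+1}K+q^{-2i-1}K^{-1}\big),$$
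and the spectrum of $K$ does not depend on $\beta$. The sum $\sum_\beta\mathsf d(\beta)(q^\beta+q^{-\beta})^k$ is $0$ for $k<2p$ and $N^2$ for $k=2p$. Also $\Tr K^a=N\delta_{a,0}$. This proves the first identity.

For $\lambda\notin\mz$ the regular trace is $N\sum_\beta\Tr_{\VV_\beta}$, which gives the second identity. It extends to all $\lambda$ by continuity.\cvd

The invariant $\NN_N$ is defined in \cite{CGP} as follows. Colour the surgery components by the Kirby colours $\sum_\beta\mathsf d(\beta)\VV_\beta$, and colour $L$ by $\VV_0$. Evaluate the resulting link with one component cut open, and divide by $\Delta_+^{b_+}\Delta_-^{b_-}$. The formulas for the twist and for the Hopf link give
$$\Delta_\pm\doteq N\sum_{j\in\mz/N}\omega^{\pm(j^2+j)}\doteq NG_\pm .$$
This definition requires all $\lambda_i\notin\mz$. One reduces to that case by adding a generically coloured meridian to $L$, sliding it over surgery components, and renormalizing.

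Geer, Ha and Patureau-Mirand \cite{GHP} give a formula of Hennings type, valid for any presentation: instead of using a Kirby colour, one applies $\mu$ to the universal invariant of each surgery component. It agrees with the definition above because it is invariant under handle slides and, by Lemma \ref{mu}, reduces to Kirby colours when all $\lambda_i\notin\mz$.

We apply it to the presentation of \S\ref{tri}. The framed pure braid $\varphi$ acts on weight modules by $q^{\hh\cdot\Lambda\hh/2}$ times an element of $U^{\otimes m}$. Since $\Lambda\lambda\in2\mz^m$, the first factor is $2N$-periodic on $\lambda+2\mz^m$. It is thus a polynomial in the $K_i$, and the action defines an element $\Gamma^U\in\bigotimes_iU_{\lambda_i}$.

Cut the link along the axis and evaluate on the lowest weight vector of $\VV_0$. The axis then acts on each strand by $K^{-2p}$, which cancels the pivot used to close the braid. Hence
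\begin{equation}\label{CGPf}
\NN_N(W,L,t)\doteq(NG_+)^{-b_+}(NG_-)^{-b_-}\;\mu^{\otimes m}\Big(\Gamma^U\prod_{i\ \rm marked}\mathsf S_i\Big).
\end{equation}

Finally, the Cartan involution of $U$ exchanges $\VV_\beta$ and $\VV_{-\beta}$ and preserves link invariants. So $\NN_N(W,L,t^{-1})=\NN_N(W,L,t)$. In particular, it does not matter which of the two conventions is used to orient the meridians.

\end{document}
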